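\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Hess}{\operatorname{Hess}}

\begin{document}
\title{Volume entropy rigidity without rank rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a simpler proof of Ledrappier's characterization of symmetric spaces of nonpositive curvature by their drift, entropy or bottom of the spectrum. It reduces the theorem to the known Anosov case without harmonic measures and without the rank rigidity theorem.
\end{abstract}
\maketitle

\section{Introduction}

Let $M$ be a closed connected Riemannian manifold of nonpositive sectional curvature, $X$ its universal cover and $G$ the deck group. Fix $o\in X$, put $\rho=d(o,\cdot)$, and let $p_t$ be the heat kernel of $\partial_t=\Delta$ issued from $o$. The bottom of the spectrum, the linear drift, the stochastic entropy and the volume entropy are
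\begin{align*}
\lambda_0&=\inf_{f\in C^2_c(X)}\frac{\int|\nabla f|^2}{\int f^2}, &
\ell&=\lim_{t\to\infty}\frac1t\int\rho\,p_t,\\
h&=\lim_{t\to\infty}-\frac1t\int p_t\ln p_t, &
v&=\lim_{t\to\infty}\frac1t\ln\Vol\{\rho\le t\}.
\end{align*}
The limits exist because $M$ is compact. By work of Guivarc'h \cite{Gu}, Kaimanovich \cite{K} and Ledrappier \cite{L1,L2},
\begin{equation}\label{ineq}
4\lambda_0\le h\le \ell v\le v^2\qquad\text{and}\qquad \ell^2\le h .
\end{equation}
These inequalities are recovered in Section \ref{sec:heat}. Our purpose is a new proof of the following result.

\begin{theo}[Ledrappier \cite{L3}]\label{main}
Each of the conditions
\[
\ell=v,\qquad h=v^2,\qquad 4\lambda_0=v^2
\]
is equivalent to $X$ being a symmetric space.
\end{theo}

The proof in \cite{L3}, and its extension to manifolds without focal points in \cite{LS}, go as follows. The rank rigidity theorem \cite{B1,BS} and Eberlein's splitting of lattices reduce the problem to rank one. The theory of laminated Brownian motion in \cite{L2} gives a harmonic measure on whose support the horospheres have constant mean curvature, and this support is shown to be full. A theorem of Zimmer \cite{Z1,Z2} then says that the geodesic flow is Anosov. One concludes by the rigidity theorem of \cite{FL}, \cite{BFL} and \cite{BCG}.

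We keep this last theorem, on which the negatively curved case already rests, and we keep Eberlein's splitting. Apart from textbook facts, our only other input is the Berger--Simons holonomy theorem, which is one of the ingredients of rank rigidity. The three quoted results are stated in Subsection \ref{sec:proof}. The rest is replaced by three direct arguments.

In Section \ref{sec:heat}, a pigeonhole argument applied to the heat kernel yields one Busemann function with constant Laplacian. This conclusion is contained in \cite{L2}, and the entropy formula we start from is Kaimanovich's. Jin and Zhu \cite{JZ} recently reached such a conclusion in a related problem, from a square identity and a stationary measure for a leafwise diffusion. Here no measure on the boundary and no foliation is needed.

In Section \ref{sec:min} we show that $G$ acts minimally at infinity when the holonomy is transitive, so that all Busemann functions have the same Laplacian. The statement, and the idea of using a monotone angle function, come from Eberlein \cite{E4} and Eberlein--Heber \cite{EH}; see also \cite[Chapter IV]{B2}.

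In Section \ref{sec:anosov} we prove that the flow is then Anosov, with no assumption on the rank. This is the case of Zimmer's theorem that we need. The invariant determinant used there is due to Heber, Knieper and Shah \cite{HKS} and is also Zimmer's tool. The plan of proving first that the rank is constant, and then that it is one, is Knieper's for harmonic manifolds \cite{Kn2}, and the construction of flats is that of \cite{BBE}. We get constancy of the rank from minimality, and exclude higher rank by looking at one convex function on a flat.

\section{Generalities and reduction of Theorem \ref{main}}

Facts about Hadamard manifolds that we recall without proof can be found in \cite{B2}. We write $n=\dim X$, $SX$ for the unit tangent bundle, $\gamma_u$ for the geodesic with initial vector $u$, $\varphi_t$ for the geodesic flow, and $m$ for the Liouville probability measure on $SM$. Functions on $SM$ are identified with $G$-invariant functions on $SX$.

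\subsection{Boundary at infinity}

For $z$ in the compactification $X\cup X(\infty)$, set
\[
b_z(x)=\lim_{y\to z}\big(d(y,x)-d(y,o)\big).
\]
The map $z\mapsto b_z$ is continuous for locally uniform convergence. For $\xi\in X(\infty)$, the Busemann function $b_\xi$ is convex and of class $C^2$, and $-\nabla b_\xi(x)$ is the unit vector at $x$ pointing to $\xi$. Its gradient and Hessian are $G$-equivariant and continuous in $(x,\xi)$ (\cite{HI}, \cite[Chapter IV]{B2}).

By a \emph{first integral} we mean a continuous $\varphi_t$-invariant function on $SM$. The next remark is classical.

\begin{lem}\label{first}
A first integral $f$ takes the same value on asymptotic vectors $u,w\in SX$.
\end{lem}

\begin{proof}
Let $u_t$ and $w_t$ be the initial and final unit vectors of the segment from $\gamma_u(0)$ to $\gamma_w(t)$. As $t\to\infty$ we have $u_t\to u$, and the angle between $w_t$ and $\varphi_tw$ tends to $0$ by triangle comparison. Now $f(u_t)=f(w_t)$, $f(\varphi_tw)=f(w)$, and $f$ is uniformly continuous.
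\end{proof}

\subsection{Jacobi fields}

For $u\in S_xX$ pointing to $\xi$, let $A(u)$ be the Hessian of $b_\xi$ at $x$, seen as a nonnegative symmetric endomorphism of $T_xX$. Put $B(u)=\Tr A(u)=\Delta b_\xi(x)$. Along $\gamma_u$, write $A_\pm(t)=A(\pm\varphi_tu)$ and $R=R(\cdot,\dot\gamma_u)\dot\gamma_u$. The Jacobi fields bounded for $t\ge0$ are the solutions of $J'=-A_+J$, and those bounded for $t\le0$ are the solutions of $J'=A_-J$. Consequently
\begin{equation}\label{riccati}
A_+'=A_+^2+R,\qquad A_-'=-A_-^2-R .
\end{equation}
The norm of a Jacobi field is a convex function, and a Jacobi field bounded on all of $\R$ is parallel.

We record two known facts; the first goes back to Avez \cite{A}.

\begin{lem}\label{easy}
{\rm(i)} If $v=0$, then $X$ is flat.

{\rm(ii)} If $X$ is symmetric, then $\Delta b_\xi\ge v$ on $X$ for some $\xi\in X(\infty)$.
\end{lem}

\begin{proof}
Let $\Theta(u,t)$ be the volume density at $\gamma_u(t)$ in polar coordinates about $\gamma_u(0)$.

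(i) The function $d(\gamma_u(0),\cdot)-b_{\gamma_u(-\infty)}$ attains its minimum at $\gamma_u(t)$ for every $t>0$. Taking its Laplacian there gives $\partial_t\ln\Theta(u,t)\ge B(-\varphi_tu)$. Since $\Theta(u,1)\ge1$, Jensen's inequality and the invariance of $m$ give
\[
\int\Theta(u,t)\,dm(u)\ge\exp\Big((t-1)\int B\,dm\Big)\qquad(t\ge1).
\]
Hence $v\ge\int B\,dm$. If $v=0$, then $A\equiv0$, and $R\equiv0$ by \eqref{riccati}.

(ii) Here $R$ is parallel along each geodesic and $A_+=\sqrt{-R}$. So $B$ is a first integral, and $\Theta(u,t)\le t^{n-1}e^{tB(u)}$, whence $v\le\max B$. By Lemma \ref{first}, we may take for $\xi$ the endpoint of a vector at which $B$ is maximal.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{sec:proof}

These are the three results we quote.

\begin{theo}[Eberlein \cite{E1,E2,E3}; see {\cite[Theorem 3.3]{Kn1}}]\label{split}
Every nonsymmetric irreducible de Rham factor of $X$ is the universal cover of a closed manifold.
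\end{theo}

\begin{theo}[Berger, Simons \cite{S}; see \cite{O} for a short proof]\label{hol}
The holonomy group of a complete, simply connected, irreducible and nonsymmetric Riemannian manifold is transitive on the unit sphere.
\end{theo}

\begin{theo}[\cite{FL,BFL,BCG}; stated in this form in {\cite[Theorem 3.6]{Kn2}}]\label{rigid}
If the geodesic flow of a closed Riemannian manifold is Anosov and the mean curvature $B$ of the horospheres is constant, then the manifold is locally symmetric.
\end{theo}

The next three propositions are proved in Sections \ref{sec:heat}, \ref{sec:min} and \ref{sec:anosov}. The action of $G$ on $X(\infty)$ is \emph{minimal} if its only nonempty closed invariant set is $X(\infty)$.

\begin{prop}\label{one}
If $\ell^2=h>0$, then $\Delta b_\xi\equiv\ell$ for some $\xi\in X(\infty)$.
\end{prop}

\begin{prop}\label{minimal}
If the holonomy group of $X$ is transitive on the unit sphere, then $G$ acts minimally on $X(\infty)$.
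\end{prop}

\begin{prop}\label{anosov}
If $G$ acts minimally on $X(\infty)$ and $B$ is a positive constant, then the geodesic flow of $M$ is Anosov.
\end{prop}

We first check that the three conditions of Theorem \ref{main} are equivalent, and hold when $X$ is symmetric. Suppose that $\Delta b_\xi\ge v$ on $X$ for some $\xi$. For $f\in C^2_c(X)$,
\[
v\int f^2\le\int f^2\Delta b_\xi=-2\int f\langle\nabla f,\nabla b_\xi\rangle\le2\|f\|_2\|\nabla f\|_2 .
\]
So $4\lambda_0\ge v^2$, and by \eqref{ineq} the numbers $4\lambda_0,h,\ell^2,v^2$ coincide. By Lemma \ref{easy}(ii), this applies to symmetric spaces. Moreover, by \eqref{ineq}, each of the three conditions implies $\ell^2=h=v^2$. The computation then applies by Proposition \ref{one} if $v>0$, while all four numbers vanish if $v=0$.

Assume now that $4\lambda_0=v^2$ and that $X$ is not symmetric. Write $X=X_1\times X_2$, where $X_1$ is a nonsymmetric irreducible de Rham factor; by Theorem \ref{split} it covers a closed manifold. Let $v_i$ be the volume entropy of $X_i$, defined by an upper limit for $X_2$. Products of balls give $v_1^2+v_2^2\le v^2$. Products of test functions give $\lambda_0\le\lambda_0(X_1)+\lambda_0(X_2)$. The test functions $e^{-sd(y,\cdot)/2}$ on $X_2$, with $s>v_2$, give $4\lambda_0(X_2)\le v_2^2$. Therefore
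\[
v_1^2+v_2^2\le v^2=4\lambda_0\le4\lambda_0(X_1)+v_2^2 ,
\]
and $X_1$ also satisfies the three conditions. So we may assume that $X=X_1$.

Then $v>0$ by Lemma \ref{easy}(i). The set $\{\xi:\Delta b_\xi\equiv v\}$ is closed and $G$-invariant, and it is nonempty by Proposition \ref{one}. By Theorem \ref{hol} and Proposition \ref{minimal}, it is all of $X(\infty)$; that is, $B\equiv v$. Proposition \ref{anosov} and Theorem \ref{rigid} now show that $X$ is symmetric, a contradiction. \qed

\section{Proof of Proposition \ref{one}}\label{sec:heat}

Put $H(t)=-\int p_t\ln p_t$ and $L(t)=\int\rho\,p_t$. Since $X$ has bounded geometry, $\int p_t=1$, and the standard Gaussian and gradient estimates \cite{CLY,LY} allow us to differentiate and integrate by parts:
\[
H'=\int\frac{|\nabla p_t|^2}{p_t},\qquad L'=-\int\langle\nabla\rho,\nabla p_t\rangle .
\]
Expanding the square, we obtain
\begin{equation}\label{square}
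\frac1T\int_1^{T+1}\!\!\int_X|\nabla\ln p_t+\ell\,\nabla\rho|^2\,p_t\,dt
=\frac1T\int_1^{T+1}(H'-2\ell L'+\ell^2)\,dt\;\xrightarrow[T\to\infty]{}\;h-\ell^2 .
\end{equation}

All of \eqref{ineq} follows at once. By \eqref{square}, $\ell^2\le h$. Next, $H'=4\int|\nabla\sqrt{p_t}|^2\ge4\lambda_0$, so $4\lambda_0\le h$. For $s>v$, Jensen's inequality gives $H-sL\le\ln\int e^{-s\rho}<\infty$, so $h\le\ell v$. Finally $\ell^2\le\ell v$ gives $\ell\le v$.

Suppose now that $\ell^2=h>0$. We show that $e^{-\ell b_\xi}$ is harmonic for some $\xi$, by obtaining it as a limit of translates of the probability densities
\[
q_T=\frac1T\int_1^{T+1}p_t\,dt .
\]
We have $\Delta q_T=(p_{T+1}-p_1)/T$. By this, \eqref{square} and the Cauchy--Schwarz inequality, the error
\[
e_T=|\Delta q_T|+|\nabla q_T+\ell\,q_T\nabla\rho|
\]
tends to $0$ in $L^1(X)$.

Let $F$ be a bounded fundamental domain for $G$, and $U_j$ the ball of radius $j$ about $o$. The translates of $U_j$ cover $X$ with bounded multiplicity. So, given $j$, we have for $T$ large
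\[
\sum_{g\in G}\int_{gU_j}e_T<\frac1j=\frac1j\sum_{g\in G}\int_{gF}q_T .
\]
Fix such a $T$, and choose $g\in G$ with $\int_{gU_j}e_T<\frac1j\int_{gF}q_T$. Set
\[
f_j=\frac{q_T\circ g}{\int_{gF}q_T},\qquad z_j=g^{-1}o .
\]
Then $f_j>0$, $\int_Ff_j=1$, and
\[
\Delta f_j\to0,\qquad \nabla f_j+\ell f_j\nabla b_{z_j}\to0\qquad\text{in }L^1_{\rm loc}.
\]

Since $|b_{z_j}|\le\rho$, the gradients of the functions $\psi_j=e^{\ell b_{z_j}}f_j$ tend to $0$ in $L^1_{\rm loc}$, and their means over $F$ stay between two positive constants. Pass to a subsequence along which these means tend to some $c>0$ and $z_j$ tends to some $z\in X\cup X(\infty)$. The Poincar\'e inequality on balls containing $F$ gives $\psi_j\to c$ in $L^1_{\rm loc}$. Hence $f_j\to ce^{-\ell b_z}$ in $L^1_{\rm loc}$, and $e^{-\ell b_z}$ is harmonic by Weyl's lemma.

If $z$ were in $X$, this harmonic function would have a strict maximum at $z$. Thus $z\in X(\infty)$, and
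\[
0=\Delta e^{-\ell b_z}=\ell\,(\ell-\Delta b_z)\,e^{-\ell b_z}.
\]
This proves Proposition \ref{one}. \qed

\section{Proof of Proposition \ref{minimal}}\label{sec:min}

Let $\Lambda\subset X(\infty)$ be nonempty, closed and $G$-invariant. The formula
\[
f(u)=\max_{\xi\in\Lambda}db_\xi(u)
\]
defines a continuous function on $SM$. Busemann functions are convex, so $f\circ\varphi_t\ge f$ for $t\ge0$. Both sides have the same integral for $m$, so $f$ is $\varphi_t$-invariant.

Let $\xi$ realize the maximum at $u$. Then $t\mapsto db_\xi(\varphi_tu)$ is maximal at $t=0$, so $\Hess b_\xi(u,u)=0$. As the Hessian is nonnegative,
\begin{equation}\label{kernel}
\Hess b_\xi(u,\cdot)=0 .
\end{equation}

Now let $u(s)$ be a parallel unit field along a smooth curve. The function $s\mapsto f(u(s))$ is locally Lipschitz, because the Hessians of the $b_\xi$ are uniformly bounded. At each $s_0$ it is touched from below by one of the functions $s\mapsto db_\xi(u(s))$, whose derivative at $s_0$ is zero by \eqref{kernel}. So its derivative vanishes wherever it exists, and it is constant.

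Thus $f$ is invariant under parallel transport. The holonomy being transitive, $f$ is constant. Its value is $1$, as we see by taking $u=\nabla b_\xi(o)$ with $\xi\in\Lambda$. So every unit vector at $o$ equals $\nabla b_\xi(o)$ for some $\xi\in\Lambda$, and $\Lambda=X(\infty)$. \qed

\section{Proof of Proposition \ref{anosov}}\label{sec:anosov}

\subsection{The rank is constant}

Put $V(u)=A(u)+A(-u)$ and
\[
K(u)=\ker V(u)=\ker A(u)\cap\ker A(-u).
\]
This is the space of initial values of parallel Jacobi fields along $\gamma_u$. In particular $u\in K(u)$, both $K$ and $K^\perp$ are parallel along $\gamma_u$, and $A_\pm$ preserve $K^\perp$. By \eqref{riccati},
\begin{equation}\label{V}
V'=A_+^2-A_-^2=A_+V-VA_-=A_+V+VA_+-V^2 .
\end{equation}
Since $B$ is constant, the middle expression gives
\[
\big(\ln\det V|_{K^\perp}\big)'=\Tr A_+-\Tr A_-=0 .
\]

Let $r$ be the largest rank of $V$ on $SX$; it is positive because $\Tr V=2B>0$. Let $\sigma(u)$ be the $r$-th elementary symmetric function of the eigenvalues of $V(u)$. It is continuous, equal to $\det V|_{K^\perp}>0$ where $V$ has rank $r$, and zero elsewhere. So $\sigma$ is a first integral. By Lemma \ref{first} it defines a continuous $G$-invariant function on $X(\infty)$, which is constant by minimality.

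It follows that $K$ has constant dimension $k=n-r<n$. Hence $K$ is continuous, and by compactness $V\ge2\mu$ on $K^\perp$ for some constant $\mu>0$.

Let $J$ be a Jacobi field along $\gamma_u$, bounded for $t\ge0$, with $J(0)\perp K(u)$. As $J'=-A_+J$, it remains in $K^\perp$, and the last expression in \eqref{V} gives
\[
\langle VJ,J\rangle'=-|VJ|^2\le-2\mu\langle VJ,J\rangle .
\]
So there is a constant $C$, independent of $u$ and $J$, with
\begin{equation}\label{decay}
|J(t)|\le Ce^{-\mu t}|J(0)|\qquad(t\ge0).
\end{equation}

If $k=1$, the invariant bundles $\{(Y,-A(u)Y):Y\perp u\}$ and $\{(Y,A(-u)Y):Y\perp u\}$ are transverse. By \eqref{decay}, applied to $u$ and to $-u$, they are uniformly contracted in positive and negative time respectively, and the flow is Anosov. It remains to rule out $k\ge2$, which we assume from now on.

\subsection{Flats}

\begin{lem}\label{flats}
The bundle $K$ is smooth. For each $u\in SX$, the set $P=\exp K(u)$ is a totally geodesic flat $\R^k$, and $K(w)$ is the tangent space to $P$ for every unit vector $w$ tangent to $P$.
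\end{lem}

\begin{proof}
Denote by $Y_t$ the parallel translate of $Y$ along $\gamma_u$. The quadratic form $Y\mapsto-\int_{-T}^T\langle RY_t,Y_t\rangle\,dt$ is nonnegative and smooth in $u$. Its kernel contains $K(u)$, and equals $K(u)$ once $T$ is large. For that $T$, the kernel has dimension at most $k$ at nearby vectors, so it equals $K$ there too. Hence $K$ is smooth.

Let $Q$ be the union of the geodesics parallel to $\gamma_u$, a closed convex set. Take $y\in Q$, and let $w\in S_yX$ generate such a geodesic. By the flat strip theorem, $\exp_y^{-1}Q\subset K(w)$. Choose a smooth frame $Y_1,\dots,Y_k$ of $K$ near $w$. For small $a\in\R^k$, consider the vector field on $SX$ given by the Jacobi fields with initial data $(\sum a_iY_i,0)$. These Jacobi fields have constant length, so the vectors on an integral curve generate parallel geodesics. Follow the integral curve from $w$ for time one, take the foot point, and apply $\exp_y^{-1}$. This defines a smooth map of $a$, with values in $\exp_y^{-1}Q\subset K(w)$, whose differential at $0$ is $a\mapsto\sum a_iY_i(w)$. By the inverse function theorem, $Q$ coincides with $\exp_yK(w)$ near $y$. So $Q$ is a closed convex $k$-dimensional submanifold without boundary. It is therefore complete and totally geodesic, and $Q=P$.

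Along a geodesic of $P$, the tangential and normal components of a parallel Jacobi field are again parallel Jacobi fields. Thus, for $w\in SP$, the orthogonal projections onto $K(w)$ and $TP$ commute. The trace of their product, $\dim(K(w)\cap TP)$, is continuous on $SP$ and equals $k$ at $u$. Since $k\ge2$, $SP$ is connected, so $K(w)=TP$ for all $w\in SP$. In particular $R(Y,w)w=0$ for all $Y,w$ tangent to $P$, and $P$ is flat.
\end{proof}

\subsection{End of the proof}

Fix $u\in SX$ and a nonzero vector $Z\perp K(u)$. Choose a smooth curve $u_s$ in $SX$, with $u_0=u$, whose Jacobi field along $\gamma_u$ has initial data $(Z,-A(u)Z)$. Choose linear isometries $\iota_s:\R^k\to K(u_s)$, smooth in $s$, with $\iota_s(e_1)=u_s$. By Lemma \ref{flats}, each map $\Phi_s=\exp\circ\,\iota_s$ sends straight lines to geodesics. We use $\Phi_0$ to identify $\R^k$ with $P=\exp K(u)$.

Let $J$ be the component of $\partial_s\Phi_s|_{s=0}$ normal to $P$. Along every line of $P$, it is a Jacobi field orthogonal to $K$. Hence $\phi=|J|$ is a convex function on $\R^k$. The Jacobi equation along lines through the origin, together with the bound on the curvature, gives $\phi(y)\le C_1e^{C_1|y|}$ for some constant $C_1$.

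Let $D$ be the set of unit vectors $w\in\R^k$ such that $\phi$ is bounded on the ray $\R_+w$. It contains $e_1$, by the choice of $u_s$. It is closed, because by convexity $w\in D$ if and only if $\phi(tw)\le\phi(0)$ for all $t\ge0$.

The set $D$ is also open in the unit sphere. Indeed, let $w\in D$. Since $2\phi(y+tw)\le\phi(2y)+\phi(2tw)$, the field $J$ is bounded on every ray $y+\R_+w$. So \eqref{decay} gives $\phi(y+tw)\le Ce^{-\mu t}\phi(y)$ for all $y\in\R^k$ and $t\ge0$. Taking $y=t(w'-w)$, we get
\[
\phi(tw')\le CC_1\,e^{(C_1|w'-w|-\mu)t},
\]
and $w'\in D$ as soon as $|w'-w|<\mu/C_1$.

Since $k\ge2$, the unit sphere is connected, and therefore $-e_1\in D$. Then $J$ is bounded along the whole geodesic $\gamma_u$, so $Z=J(0)\in K(u)$. This contradicts the choice of $Z$. Hence $k=1$, and Proposition \ref{anosov} is proved. \qed

\end{document}
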